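# A short proof of the existence of discretely self-similar Navier–Stokes flows with large weak-$L^3$ data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradshaw and Tsai proved that every divergence-free, discretely self-similar field in $L^3_w(\mathbb R^3)$ is the initial value of a discretely self-similar local Leray solution. We give a short proof that uses only textbook facts. The main point is that the solution of the linear problem with a prescribed drift grows at most like the power $5/9$ of the drift. A large ball is therefore invariant, and a fixed point theorem applies directly in the physical variables. The same proof covers self-similar data.

## 1. Introduction

### The theorem

We consider the Navier–Stokes equations in $Q=\mathbb R^3\times(0,\infty)$:

$$\partial_t v-\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \operatorname{div}v=0. \tag{NS}$$

They are invariant under the scaling $v^\lambda(x,t)=\lambda v(\lambda x,\lambda^2t)$, which acts on initial data by $v_0^\lambda(x)=\lambda v_0(\lambda x)$. A field is *discretely self-similar* (DSS) if it is fixed by this scaling for some $\lambda>1$. It is *self-similar* if it is fixed for all $\lambda>0$.

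As in [5, Definition 1.1], a field $v\in L^2_{\rm loc}(\mathbb R^3\times[0,\infty))$ is a *local Leray solution* with initial value $v_0$ if the following hold.

1. The pair $(v,p)$ solves (NS) in distributions for some $p\in L^{3/2}_{\rm loc}(\mathbb R^3\times[0,\infty))$.
2. For every $\rho>0$,
$$\operatorname*{ess\,sup}_{0<t<\rho^2}\ \sup_{x_0}\int_{B_\rho(x_0)}|v|^2\,dx+\sup_{x_0}\int_0^{\rho^2}\!\!\int_{B_\rho(x_0)}|\nabla v|^2\,dx\,dt<\infty .$$
3. For every $\rho>0$, $\int_0^{\rho^2}\!\int_{B_\rho(x_0)}|v|^2\,dx\,dt\to0$ as $|x_0|\to\infty$.
4. $v(t)\to v_0$ in $L^2_{\rm loc}(\mathbb R^3)$ as $t\to0^+$.
5. For every nonnegative $\phi\in C_c^\infty(Q)$,
$$2\iint|\nabla v|^2\phi\le\iint|v|^2(\partial_t\phi+\Delta\phi)+\iint(|v|^2+2p)\,v\cdot\nabla\phi .$$

**Theorem.** *Let $v_0$ be divergence free, with*
$$m:=\|v_0\|_{L^3_w}=\sup_{s>0}\,s\,|\{|v_0|>s\}|^{1/3}<\infty .$$
*Then there is a local Leray solution $v$ with initial value $v_0$ such that $v^\lambda=v$ for every $\lambda>0$ with $v_0^\lambda=v_0$. It satisfies, with an absolute constant $C$,*

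$$\|v(t)-e^{t\Delta}v_0\|_{L^2(\mathbb R^3)}\le C\,(m+m^{9/4})\,t^{1/4}\qquad\text{for all }t>0. \tag{1}$$

For DSS data this gives the main theorem of Bradshaw and Tsai [5, Theorem 1.2], with an explicit constant in place of their $C_0(v_0)$. For self-similar data it gives their Theorem 1.3.

### Previous work

Jia and Šverák [13] constructed large self-similar solutions for data that are locally Hölder continuous away from the origin. Korobkov and Tsai [14] gave a second construction. Tsai [18] treated DSS data under further restrictions, such as $\lambda$ close to $1$. For rough DSS data and arbitrary $\lambda$, I know of two methods.

**Similarity variables.** The proof in [5] constructs a time-periodic solution of the Leray system. It proves spatial decay of the heat flow of DSS data, cuts off the resulting profile, and corrects its divergence. It then applies Brouwer's theorem to a Galerkin approximation of a mollified system, takes two limits, identifies the pressure, and returns to the physical variables. Extensions to Besov data [7, 1] and to $L^2_{\rm loc}$ data [8] build on this work, as does the recent treatment of coupled systems in [15]. The recent construction [16], for self-similar data, also uses similarity variables and a Galerkin scheme, together with a splitting of the data.

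**A fixed point for the drift.** Chae and Wolf [10], and Fernández-Dalgo and Lemarié-Rieusset [11], solve a linear problem with a mollified DSS drift and look for a fixed point. They allow all DSS data in $L^2_{\rm loc}$, a larger class than ours. Their energy estimates are local or weighted, so the transport and pressure terms do not drop out. This requires local pressure projections in [10]. In [11] it requires Muckenhoupt weights and a nonlinear Gronwall argument, the linear bound being exponential in the drift. In either framework the global bound (1) needs a further argument.

### What is new

I borrow two ideas. The first is the fixed point for a mollified drift, with symmetry obtained from linear uniqueness [10, 11]. The second is Calderón's splitting of the data by height [9]. Barker, Seregin and Šverák [2, 3] used that splitting, at a time-dependent height, to prove an a priori bound of the form $C(m)t^{1/4}$ for weak solutions of (NS).

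The new step is to apply the splitting to the *linear* problem, at a height that depends on the size of the drift $b$. In the scale-invariant norms defined below, this gives

$$\|v-e^{t\Delta}v_0\|_X\le C\,m\,\|b\|_Y^{5/9}.$$

Since $5/9<1$, large data cause no further difficulty.

Compared with [5], the proof needs no similarity variables, spatial decay lemma, modified profile, or Galerkin scheme. Compared with [10, 11], it needs no local or weighted estimates for the transport and pressure terms, and no Gronwall inequality. There is a single approximation parameter, and the pressure is given by a formula from the start.

## 2. Notation and standard facts

Write $Q_T=\mathbb R^3\times(0,T)$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\mathbb R^3)}$. Repeated indices are summed, with
$$(b\otimes v)_{ij}=b_iv_j,\qquad(\operatorname{div}F)_j=\partial_iF_{ij},\qquad F:\nabla z=F_{ij}\partial_iz_j .$$
The Riesz transforms $R_i$ and the Leray projection $\mathbb P$ are bounded on $L^q$ for $1<q<\infty$. We have $\mathbb P\operatorname{div}F=\operatorname{div}F+\nabla R_iR_jF_{ij}$.

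Set
$$\|z\|_{E_T}=\max\{\|z\|_{L^\infty(0,T;L^2)},\ \|\nabla z\|_{L^2(Q_T)}\}.$$
Let $X$ and $Y$ be the Banach spaces of divergence-free fields on $Q$ with norms

$$\|w\|_X=\sup_{T>0}T^{-1/4}\|w\|_{E_T},\qquad \|b\|_Y=\sup_{T>0}T^{-1/4}\|b\|_{L^{10/3}(Q_T)} .$$

Both norms are invariant under scaling. The inequality $\|z\|_{10/3}^{10/3}\le C\|z\|_2^{4/3}\|\nabla z\|_2^2$ gives $\|w\|_Y\le C\|w\|_X$.

We use four textbook results.

**(F1) The Stokes equation** [17, Ch. III, §1]. Let $F\in L^2(Q_T)$. The equation

$$\partial_tz-\Delta z+\mathbb P\operatorname{div}F=0,\qquad\operatorname{div}z=0 \tag{2}$$

has a solution with $\|z\|_{E_T}<\infty$ for any divergence-free initial value in $L^2$. Every solution with $\|z\|_{E_T}<\infty$ belongs to $C([0,T];L^2)$ and satisfies
$$\|z(t)\|_2^2+2\int_0^t\|\nabla z\|_2^2=\|z(0)\|_2^2+2\int_0^t\!\!\int F:\nabla z .$$
In particular, it is determined by $z(0)$ and $F$.

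**(F2) The method of continuity** [12, Theorem 5.2]. Let $A$ be a bounded linear operator on a Banach space. If $\|w\|\le c\|w-\sigma Aw\|$ for all $w$ and all $\sigma\in[0,1]$, then $I-A$ is invertible.

**(F3) The Aubin–Lions lemma** [17, Ch. III, Theorem 2.1]. Let $B$ be a ball. A sequence that is bounded in $L^2(0,T;H^1(B))$, with time derivatives bounded in $L^{5/3}(0,T;W^{-1,5/3}(B))$, is precompact in $L^2(B\times(0,T))$.

**(F4) The Schauder–Tychonoff theorem** [4, §V.10]. A continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.

### The energy inequality

Suppose in (F1) that $F=b\otimes z+G$, where $G\in L^2(Q_T)$ and $b(t)$ is bounded and divergence free for almost every $t$. Then
$$\int(b\otimes z):\nabla z\,dx=\tfrac12\int b\cdot\nabla|z|^2\,dx=0$$
for almost every $t$. Using $2G:\nabla z\le|G|^2+|\nabla z|^2$, we obtain

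$$\|z\|_{E_T}\le\|z(0)\|_2+\|G\|_{L^2(Q_T)} . \tag{3}$$

This includes the case $b=0$.

### Splitting the data

We may assume $m>0$. For $h>0$ put
$$f_h=v_0\mathbf 1_{\{|v_0|>mh\}},\qquad g_h=v_0-f_h .$$
Since $|\{|v_0|>s\}|\le m^3s^{-3}$, the layer-cake formula gives
$$\|f_h\|_2^2\le\int_0^\infty\frac{2s\,m^3}{\max(s,mh)^3}\,ds,\qquad \|g_h\|_q^q\le\int_0^{mh}q\,m^3s^{q-4}\,ds .$$
Together with $|g_h|\le mh$, this yields

$$\|f_h\|_2\le\sqrt3\,m\,h^{-1/2},\qquad\|g_h\|_q\le C_q\,m\,h^{1-3/q}\quad(3<q\le\infty). \tag{4}$$

Moreover, $v_0=\mathbb Pf_h+\mathbb Pg_h$. Indeed, the difference is divergence free and curl free, hence harmonic, and it lies in $L^2+L^5$.

Let $V(t)=e^{t\Delta}v_0$, which is smooth and divergence free in $Q$. Take $h=t^{-1/2}$ in (4) and use the heat estimate $\|e^{t\Delta}f\|_q\le Ct^{\frac3{2q}-\frac34}\|f\|_2$. This gives

$$\|V(t)\|_q\le C_q\,m\,t^{\frac3{2q}-\frac12}\quad(3<q\le\infty),\qquad\text{and hence}\qquad\|V\|_Y\le Cm . \tag{5}$$

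## 3. The linear problem

Let $b\in Y$. We say that $w$ *solves* $(O_b)$ if $w\in X$ and $v=V+w$ satisfies, in distributions on $Q$,

$$\partial_tv-\Delta v+\operatorname{div}(b\otimes v)+\nabla p=0,\qquad p=R_iR_j(b_iv_j). \tag{$O_b$}$$

Here $b\otimes v$ and $p$ belong to $L^{5/3}(Q_T)$ for every $T$. Equivalently, $w$ solves (2) with $F=b\otimes v$. The initial condition is built into the requirement $w\in X$.

Call $b\in Y$ *regular* if, for some constant $N$ and almost every $t$,
$$\|b(t)\|_\infty\le Nt^{-1/2},\qquad\|b(t)\|_4\le Nt^{-1/8}.$$

**Lemma 1 (solvability).** *If $b$ is regular, then $(O_b)$ has exactly one solution. It satisfies $b\otimes v\in L^2(Q_T)$ for all $T$. For all $\phi\in C_c^\infty(Q)$,*

$$2\iint|\nabla v|^2\phi=\iint|v|^2(\partial_t\phi+\Delta\phi)+\iint(|v|^2b+2pv)\cdot\nabla\phi . \tag{6}$$

*Proof.* For $r\in X$ we have $\|(b\otimes r)(t)\|_2\le N\|r\|_X\,t^{-1/4}$. By (5) with $q=4$, we also have $\|(b\otimes V)(t)\|_2\le CNm\,t^{-1/4}$. Thus

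$$\|b\otimes r\|_{L^2(Q_T)}\le2N\|r\|_XT^{1/4},\qquad\|b\otimes V\|_{L^2(Q_T)}\le CNm\,T^{1/4}. \tag{7}$$

For $r\in X$ or $r=V$, let $Ar$ be the solution of (2) with $F=b\otimes r$ and zero initial value. By (3) and (7), $A$ is a bounded operator on $X$, and $AV\in X$. By (F1), problem $(O_b)$ is the equation $w-Aw=AV$ in $X$.

Given $w\in X$ and $\sigma\in[0,1]$, put $z=\sigma Aw$ and $r=w-z$. Then $z$ solves (2) with $F=\sigma b\otimes z+\sigma b\otimes r$. So (3) and (7) give $\|z\|_X\le2N\|r\|_X$, and therefore
$$\|w\|_X\le(1+2N)\|w-\sigma Aw\|_X .$$
By (F2), $I-A$ is invertible.

Finally, $b\otimes v$ and $p$ belong to $L^2(Q_T)$ by (7). Hence, locally in $Q$, we have $v\in L^2_tH^1_x$ and $\partial_tv\in L^2_tH^{-1}_x$. We may therefore test $(O_b)$ with $2\phi v$, which gives (6). ∎

The next estimate is the main step. It does not involve $N$.

**Lemma 2 (sublinear growth).** *If $b$ is regular, the solution of $(O_b)$ satisfies*
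$$\|w\|_X\le C\,m\,\|b\|_Y^{5/9}$$
*with an absolute constant $C$.*

*Proof.* Let $\beta=\|b\|_Y$. We may assume $\beta>0$. Fix $T,h>0$ and write $v=z+H$, where
$$z=w+e^{t\Delta}\mathbb Pf_h,\qquad H=e^{t\Delta}\mathbb Pg_h .$$
Then $z$ solves (2) with $F=b\otimes z+b\otimes H$ and $z(0)=\mathbb Pf_h$. Since $\frac12=\frac3{10}+\frac15$, Hölder's inequality gives
$$\|b\otimes H\|_{L^2(Q_T)}\le\|b\|_{L^{10/3}(Q_T)}\|H\|_{L^5(Q_T)}\le C\beta\,T^{1/4}\,T^{1/5}\|g_h\|_5 .$$
Apply (3) to $z$ and to $e^{t\Delta}\mathbb Pf_h$, and then use (4):
$$\|w\|_{E_T}\le2\|f_h\|_2+\|b\otimes H\|_{L^2(Q_T)}\le Cm\left(h^{-1/2}+\beta\,T^{9/20}h^{2/5}\right).$$
Choose $h=T^{-1/2}\beta^{-10/9}$. Both terms in parentheses then equal $\beta^{5/9}T^{1/4}$. ∎

**Lemma 3 (compactness).** *Let $w_n$ solve $(O_{b_n})$, with pressure $p_n$. Suppose that $(w_n)$ is bounded in $X$, that $(b_n)$ is bounded in $Y$, and that $b_n\to b$ in distributions. Then there is a solution $w$ of $(O_b)$, with pressure $p$, such that along a subsequence $w_n\to w$ in $L^3_{\rm loc}(Q)$ and, for every $T$,*
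$$\nabla w_n\rightharpoonup\nabla w\ \text{ in }L^2(Q_T),\qquad b_n\rightharpoonup b\ \text{ in }L^{10/3}(Q_T),\qquad p_n\rightharpoonup p\ \text{ in }L^{5/3}(Q_T).$$

*Proof.* Put $v_n=V+w_n$. Both $b_n\otimes v_n$ and $p_n$ are bounded in $L^{5/3}(Q_T)$. So
$$\partial_tw_n=\Delta w_n-\operatorname{div}(b_n\otimes v_n)-\nabla p_n$$
is bounded in $L^{5/3}(0,T;W^{-1,5/3}(B))$ for every ball $B$. By (F3) and a diagonal argument, a subsequence of $w_n$ converges in $L^2_{\rm loc}(Q)$ to some $w$. The bound in $L^{10/3}(Q_T)$ upgrades this to convergence in $L^3_{\rm loc}(Q)$.

The weak convergence of $\nabla w_n$ and $b_n$ follows from their bounds. By lower semicontinuity, $w\in X$ and $b\in Y$.

With $v=V+w$, it follows that $b_n\otimes v_n\to b\otimes v$ in distributions, hence weakly in $L^{5/3}(Q_T)$. The Riesz transforms are bounded on this space, so $p_n\rightharpoonup R_iR_j(b_iv_j)$. Every term of the equation passes to the limit. ∎

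## 4. Proof of the theorem

### Step 1. A fixed point

Let $\Lambda=\{\lambda>0:v_0^\lambda=v_0\}$, so that $V^\lambda=V$ for $\lambda\in\Lambda$. For a number $M$ chosen below, set
$$\mathcal K=\{u\in X:\ \|u\|_X\le M,\ \ u^\lambda=u\text{ for all }\lambda\in\Lambda\}.$$
This is a nonempty, bounded, closed, convex subset of the separable Hilbert space $L^2(Q,e^{-t}dx\,dt)$. We give it the weak topology, in which it is compact and metrizable. Convergence in $\mathcal K$ is the same as convergence in distributions, and it implies weak convergence in every $L^2(Q_T)$.

For $\varepsilon\ge0$ define
$$(J_\varepsilon u)(t)=e^{\varepsilon t\Delta}u(t).$$
The operator $J_\varepsilon$ commutes with scaling and is a contraction on $Y$. On $L^2(Q_T)$ it is self-adjoint and depends strongly continuously on $\varepsilon\ge0$. Consequently,

$$u_n\to u\text{ in }\mathcal K\ \text{ and }\ \varepsilon_n\to\varepsilon\ge0\quad\Longrightarrow\quad J_{\varepsilon_n}u_n\to J_\varepsilon u\ \text{ in distributions.} \tag{8}$$

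Fix $\varepsilon>0$. For $u\in\mathcal K$ and $q\in\{4,\infty\}$, the heat estimate gives $\|J_\varepsilon u(t)\|_q\le C_\varepsilon M\,t^{\frac3{2q}-\frac12}$. By (5), the drift
$$b=V+J_\varepsilon u$$
is therefore regular. It also satisfies $\|b\|_Y\le C(m+M)$, with $C$ independent of $\varepsilon$. Let $\Phi_\varepsilon(u)$ be the solution of $(O_b)$ given by Lemma 1. We check that $\Phi_\varepsilon$ is a continuous self-map of $\mathcal K$.

*Size.* Lemma 2 gives $\|\Phi_\varepsilon(u)\|_X\le C_1m(m+M)^{5/9}$ with an absolute constant $C_1$. Choose
$$M=\max\{m,\ (2C_1m)^{9/4}\}.$$
Then $\|\Phi_\varepsilon(u)\|_X\le2C_1m\,M^{5/9}\le M$.

*Symmetry.* If $\lambda\in\Lambda$, then $V^\lambda=V$ and $b^\lambda=b$. So $\Phi_\varepsilon(u)^\lambda$ also solves $(O_b)$, and by uniqueness it equals $\Phi_\varepsilon(u)$.

*Continuity.* Let $u_n\to u$ in $\mathcal K$. By (8) and Lemma 3, every subsequence of $\Phi_\varepsilon(u_n)$ has a further subsequence that converges to a solution of $(O_b)$. By uniqueness, that solution is $\Phi_\varepsilon(u)$.

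By (F4), $\Phi_\varepsilon$ has a fixed point in $\mathcal K$.

### Step 2. Removing the mollifier

Let $w_n$ be a fixed point of $\Phi_{1/n}$. It solves $(O_{b_n})$ with $b_n=V+J_{1/n}w_n$. Along a subsequence, $w_n\to w$ in $\mathcal K$. Put $v_n=V+w_n$ and $v=V+w$.

By (8), $b_n\to v$ in distributions. Lemma 3 shows that $w$ solves $(O_v)$. That is, $v$ solves (NS) with pressure
$$p=R_iR_j(v_iv_j)\in L^{5/3}(Q_T)\quad\text{for every }T.$$
This is condition 1.

The equation shows that $t\mapsto\int w(t)\cdot\varphi\,dx$ has an integrable derivative on $(0,T)$ for each $\varphi\in C_c^\infty(\mathbb R^3)$. Since $w\in L^\infty(0,T;L^2)$, we may modify $w$ on a null set of times to make it weakly continuous in $L^2$. Because $w\in\mathcal K$, we then have, for *every* $t>0$,
$$\|w(t)\|_2\le Mt^{1/4},\qquad v^\lambda(t)=v(t)\quad(\lambda\in\Lambda).$$
This proves (1) and the symmetry of $v$.

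### Step 3. The remaining conditions

*Condition 2.* Write $v=(w+e^{t\Delta}f_1)+H$, where now $H=e^{t\Delta}g_1$. The first summand has finite $E_T$ norm for every $T$. The second satisfies $|H|\le m$ and $2|\nabla H|^2=(\Delta-\partial_t)|H|^2$. Take $0\le\chi\in C_c^\infty(\mathbb R^3)$ with $\chi=1$ on $B_\rho(0)$. Integrating the last identity against $\chi(x-x_0)$ gives
$$2\int_0^T\!\!\int_{B_\rho(x_0)}|\nabla H|^2\le m^2\left(\|\chi\|_1+T\|\Delta\chi\|_1\right),$$
uniformly in $x_0$.

*Condition 3.* This follows from $v\in L^{10/3}(Q_{\rho^2})$ and Hölder's inequality.

*Condition 4.* As $t\to0$, we have $w(t)\to0$ and $e^{t\Delta}f_1\to f_1$ in $L^2$, and $e^{t\Delta}g_1\to g_1$ in $L^5$.

*Condition 5.* Each triple $(v_n,b_n,p_n)$ satisfies (6). By Lemma 3, on the support of $\phi$,

- $v_n\to v$ strongly in $L^3$, so $|v_n|^2\to|v|^2$ strongly in $L^{3/2}$;
- $b_n\rightharpoonup v$ in $L^3$, and $p_n\rightharpoonup p$ in $L^{3/2}$.

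So the right side of (6) converges to the right side of condition 5. For $\phi\ge0$, the left side is lower semicontinuous under the weak convergence of $\nabla v_n$. This gives the local energy inequality and completes the proof. ∎

**Remark.** Every operation above also commutes with orthogonal transformations. One may therefore replace $\Lambda$ by the set of all maps $u\mapsto\lambda S^{T}u(\lambda Sx,\lambda^2t)$, with $\lambda>0$ and $S\in O(3)$, that fix $v_0$. The same proof then gives rotated self-similar and rotated DSS solutions in the whole space, first constructed in [6].
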